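\documentclass{amsart}
\usepackage{amsthm,amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Generic symmetric boundaries]{Jacobi Fields on Minimal Submanifolds with Generic Symmetric Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group of isometries of $\RR^n$. White conjectured that a generic $G$-invariant boundary bounds no minimal submanifold, symmetric or not, with a nontrivial Jacobi field vanishing on the boundary. We prove this in all dimensions and codimensions, apart from one configuration of two-dimensional surfaces that requires $n\ge6$. In Riemannian manifolds, we prove the statement for boundaries with a component that no nontrivial element of $G$ fixes pointwise, and we show that it is false in general.
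\end{abstract}

\maketitle

\section{Introduction}

A compact minimal submanifold is \emph{nondegenerate} if it has no nontrivial normal Jacobi field that vanishes on its boundary. Such a submanifold is isolated and survives every small perturbation of its boundary. These are the submanifolds that degree theories count \cite{TT,W87,HW,W26}. White \cite[3.3(5)]{W87} proved that a generic boundary bounds only nondegenerate minimal submanifolds; for disks, see also \cite{BT}. That theorem says nothing about symmetric boundaries, since they are not generic.

For closed minimal submanifolds and varying metrics, White settled the symmetric problem in \cite{W17}. He ended that paper by conjecturing the boundary version: if $G$ is a finite group of isometries of $\RR^n$, then every immersed minimal submanifold bounded by a generic $G$-invariant closed submanifold is nondegenerate. This is known when the submanifold and the Jacobi field are both required to be $G$-invariant; see \cite[\S4]{W17} and \cite[\S9]{W26}. We consider three questions:
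\begin{enumerate}
\item Is the conjecture true? It was left open even for surfaces in $\RR^3$.
\item Does it hold in every Riemannian manifold, as predicted in \cite{W17}?
\item Does generic nondegeneracy persist if the boundary of the submanifold may cover the given boundary several times?
\end{enumerate}

We answer (1) affirmatively for submanifolds of every dimension $m\neq2$, and for $m=2$ with one exception that we have not been able to remove. The exception needs at least three boundary curves, lying in mutually orthogonal fixed subspaces. In particular, the conjecture is true for $n\le5$, for hypersurfaces, and for connected boundaries. The answer to (2) is ``no'', but it becomes ``yes'' if some boundary component is not fixed pointwise by any nontrivial element of $G$. Both positive results allow multiple covering of the boundary, so the answer to (3) is ``yes''. (Throughout, $m\ge2$. The case $m=1$ is trivial in $\RR^n$, and antipodal points show that it fails in spheres.)

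Here is the difficulty. If $M$ has invariant boundary $\Gamma$, then the images of $M$ under $G$ meet along $\Gamma$ like the pages of a book. A metric can be perturbed near a single page, but a perturbation of $\Gamma$ moves all the pages at once. The usual transversality argument therefore shows only that the conormal derivatives of a persistent Jacobi field \emph{sum} to zero over the pages.

We show that this one identity generates infinitely many. It says that the first moment of the conormals of the pages is stationary. Differentiating it along a rapidly oscillating perturbation of $\Gamma$ shows that the second moment is stationary, and so on. The moments separate pages with different conormals. A second-order version of the argument, which computes a variance, handles pages that coincide. This is done in Section~\ref{main-section}.

If a component of $\Gamma$ lies in the fixed set of a subgroup, it can move only within that set, and the argument controls only part of the Jacobi field. Section~\ref{fixed-section} recovers the rest in $\RR^n$. Section~\ref{example-section} shows that it cannot be recovered in general.

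The idea of showing that persistent degeneracy forces an operator to have finite rank, and then testing that operator on oscillating functions, is due to Henry \cite{He}. For related work on eigenvalue problems, see \cite{MP,CKL}. The symbol calculus for Dirichlet-to-Neumann operators comes from Lee and Uhlmann \cite{LU}; see \cite{Ce} for vector bundles. Repeated linearization in the boundary data has also been used in inverse problems for minimal surfaces \cite{CLLT}.

\section{The main theorems}\label{main-section}

Everything in this paper is $C^\infty$. Let $N$ be a connected Riemannian manifold, and let $G$ be a finite group of isometries of $N$. Let $\Gamma$ be a closed $(m-1)$-manifold on which $G$ acts, and let $\EE$ be the space of equivariant embeddings $\gamma:\Gamma\to N$. ``Generic'' means outside a meager subset of $\EE$. Locally, $\EE$ is the product of the space of invariant submanifolds with the group of equivariant diffeomorphisms of $\Gamma$. By the Kuratowski--Ulam theorem, our results therefore also hold for generic unparametrized boundaries.

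\begin{definition}
Let $M$ be a compact, connected $m$-manifold with nonempty boundary. An immersion $X:M\to N$ \emph{spans} $\gamma$ if $X|_{\partial M}=\gamma\circ\kappa$ for some local diffeomorphism $\kappa:\partial M\to\Gamma$. For a component $C$ of $\partial M$, let $H_C\subset G$ be the subgroup that fixes $\kappa(C)$ pointwise. Let $F_C$ be the component of the fixed set of $H_C$ in $N$ that contains $X(C)$.
\end{definition}

The map $\kappa$ need not be injective or surjective. Disconnected submanifolds can be treated one component at a time. If $N=\RR^n$, we put the origin at a fixed point of $G$. Then each $F_C$ is a linear subspace of dimension at least $m$.

\begin{theorem}\label{euclidean-theorem}
Let $N=\RR^n$. For generic $\gamma\in\EE$, every minimal immersion that spans $\gamma$ is nondegenerate, except possibly in the following case:
\begin{enumerate}
\item[$(*)$] $m=2$, and the components of $\partial M$ can be divided into three nonempty families so that $F_C\perp F_{C'}$ whenever $C$ and $C'$ are in different families.
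\end{enumerate}
\end{theorem}

\begin{theorem}\label{riemannian-theorem}
Let $N$ be arbitrary. For generic $\gamma\in\EE$, every minimal immersion that spans $\gamma$ and has a boundary component $C$ with $H_C$ trivial is nondegenerate.
\end{theorem}

Neither the immersion nor its Jacobi fields are assumed to have any symmetry. Both theorems rest on Proposition~\ref{key-proposition} below.

\subsection*{Reduction to finite dimensions}
Fix a minimal immersion $X_0:M\to N$ spanning $\gamma_0$. Let $L$ be its Jacobi operator and $D$ its Dirichlet nullity. Choose normal fields $\phi_1,\dots,\phi_D$ with compact support in the interior of $M$, so close in $L^2$ to a basis of $\ker L$ that
\[
(w,\lambda)\mapsto\Big(Lw-\sum\lambda_l\phi_l,\ \big(\textstyle\int\ip w{\phi_l}\big)_l\Big)
\]
is invertible. Here $w$ ranges over the normal fields that vanish on $\partial M$, and $\lambda\in\RR^D$.

Let $\YY$ be the space of all vector fields along $X_0|_{\partial M}$. Extend each $Y\in\YY$, linearly in $Y$, to a field $\tilde Y$ supported in a collar disjoint from the supports of the $\phi_l$. For small $(Y,z)\in\YY\times\RR^D$, the implicit function theorem gives a unique small $w$ that is critical for the area of $\exp_{X_0}(\tilde Y+w)$ subject to $\int\ip w{\phi_l}=z_l$. Call this immersion $X=X(Y,z)$, its area $f(Y,z)$, and its outward unit conormal $\eta$. By elliptic regularity, these are smooth and depend smoothly on $(Y,z)$. We need three standard facts.

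First, up to reparametrization, the minimal immersions near $X_0$ are the $X(Y,z)$ with $\nabla_zf=0$. At such a point, $\zeta\mapsto(\partial_\zeta X)^\perp$ is an isomorphism from $\ker\nabla_z^2f$ onto the space of Jacobi fields that vanish on $\partial M$. If $u=(\partial_\zeta X)^\perp$, then $\partial_\zeta\eta=\nabla_\eta u$.

Second, every $X(Y,z)$ is minimal in the collar, because the Lagrange multiplier terms are supported elsewhere. If $Y$ varies with $z$ fixed, and the boundary moves with velocity $V$, then
\begin{equation}\label{first-variation}
\dot f=\int_{\partial M}\ip V\eta .
\end{equation}

Third, for the same variation,
\begin{equation}\label{eta-dot}
\dot\eta=\Lambda(V^\perp)+A(\eta,V^\top)-\sum_j\ip{\nabla_{e_j}V}{\eta}e_j .
\end{equation}
Here $A$ is the second fundamental form, the $e_j$ are an orthonormal frame of $\partial M$, and $\Lambda(V^\perp)=\nabla^\perp_\eta\dot X^\perp$. The field $\dot X^\perp$ solves an invertible elliptic boundary problem, which is the Jacobi equation in the collar. Hence $\Lambda$ is a classical pseudodifferential operator depending smoothly on $(Y,z)$, and its full symbol is that of the Dirichlet-to-Neumann operator of the Jacobi equation \cite{LU,Ce}. Its principal symbol is $|\xi|$. Thus, for $V$ normal to the boundary, $V\mapsto\dot\eta$ has principal symbol
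\begin{equation}\label{principal-symbol}
|\xi|\big(V-\ip V\eta\eta\big)-\mathrm i\ip V\eta\,\xi^\sharp .
\end{equation}

Let $\XX$ be the space of equivariant vector fields along $\gamma_0$. The exponential map identifies a neighborhood of $0$ in $\XX$ with a neighborhood of $\gamma_0$ in $\EE$, and composition with $\kappa$ maps $\XX$ into $\YY$. We regard $X$ and $f$ as functions of $b=(\gamma,z)\in\XX\times\RR^D$. We write $\partial_V$ for the derivative in the $\XX$-direction in which $\gamma$ has velocity $V$.

\subsection*{Persistent sets}

\begin{definition}
A nonempty set $B\subset\XX\times\RR^D$ is \emph{persistent} if each of its nonempty, relatively open subsets projects to a set with nonempty interior in $\XX$. To \emph{shrink} $B$ is to replace it by such a subset, which is again persistent.
\end{definition}

\begin{lemma}\label{persistent-lemma}
Suppose that Theorem~\ref{euclidean-theorem} or~\ref{riemannian-theorem} is false. Then, for some $X_0$ of the kind covered by that theorem, there is a persistent set $B$ on which $\nabla_zf=0$ and $\nabla_z^2f$ is singular.
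\end{lemma}

\begin{proof}
There are countably many diffeomorphism types of $M$, and for each the space of triples $(\gamma,\kappa,X)$ is second countable. Small changes in $\kappa$ can be removed by reparametrizing $M$. So countably many of the above charts contain all the immersions in question. We may take the charts to be closed, with $z$ in a compact ball.

In one of these charts, the closed set $B_0$ of degenerate critical points has nonmeager projection. Delete from $B_0$ all relatively open subsets with meager projection. By the Lindel\"of property, the deleted set has meager projection. What remains is a nonempty closed set $B$, in which every closed neighborhood has nonmeager projection. Those projections are closed, so they have interior points.
\end{proof}

We often use the following consequence of semicontinuity and spectral projection. Suppose a symmetric matrix depends smoothly on $b$. After shrinking $B$, its kernel has constant dimension along $B$. Then any vector in the kernel at a point of $B$ extends locally to a smooth function of $b$ that lies in the kernel along $B$. We call such a function a \emph{section} of the kernel.

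\begin{lemma}\label{sard-lemma}
Let $B$ be persistent.
\begin{enumerate}
\item If a smooth function $h$ and its gradient $\nabla_zh$ vanish on $B$, then $\partial_Vh=0$ on $B$ for every $V$.
\item If smooth functions $h_0,\dots,h_D$ vanish on $B$, then at each point of $B$ the functionals $V\mapsto\partial_Vh_l$ are linearly dependent.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) fails, shrink $B$ so that the derivative of $h$ in a fixed direction of $\XX$ is nowhere zero on $B$. The projection of $B$ contains a segment in that direction, with parameter $t$. Near $B$, the set $\{h=0\}$ is a hypersurface in $(t,z)$-space, and the points of $B$ are critical points of $t$ on it. This contradicts Sard's theorem.

If (2) fails, shrink $B$ so that $\det(\partial_{V_k}h_l)\neq0$ for $D+1$ fixed directions $V_k$. The projection of $B$ contains a $(D+1)$-dimensional disk parallel to those directions. Over that disk, $B$ lies in a manifold of dimension $D$, which cannot project onto it.
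\end{proof}

\subsection*{Sheets and moments}
Consider a component of $\Gamma$ whose orbit meets $\kappa(\partial M)$. Let $H$ be its pointwise stabilizer, and let $F$ be the component of the fixed set of $H$ that contains its image. A \emph{patch} is a coordinate ball $O$ in this component of $\Gamma$ with two properties:
\begin{itemize}
\item $gO\cap O=\emptyset$ for $g\notin H$;
\item $\kappa^{-1}(GO)$ is a disjoint union of \emph{sheets} $\omega_i$, each mapped diffeomorphically onto $O$ by $g_i\circ\kappa$ for some $g_i\in G$.
\end{itemize}
Every open subset contains a patch, since an element of $G$ that fixes an open subset fixes the whole component.

A field along $\gamma$ that is tangent to $F$ and compactly supported in $O$ extends uniquely to an equivariant field supported in $GO$. We call these \emph{test fields}. Let $p_i$ be the projection to $TF$ of $(g_i)_*\eta|_{\omega_i}$. Using a local orthonormal frame of $TF$, we regard $p_i$ as a vector-valued function on $O$. It is orthogonal to $\gamma(\Gamma)$. By \eqref{first-variation}, every test field satisfies
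\begin{equation}\label{first-moment}
\partial_Vf=\int_O\Big\langle V,\sum_ip_i\Big\rangle .
\end{equation}

Call a function $Q(b,y)$ of $b$ and $y\in O$ \emph{admissible} if $V\mapsto\partial_VQ$ is a classical pseudodifferential operator on test fields, depending smoothly on the parameters. Write $\sigma_j(Q)$ for the term of degree $j$ in its full symbol. By \eqref{eta-dot}, any smooth function of $\gamma$, of the conormals of the sheets, and of finitely many of their $y$-derivatives is admissible. Derivatives of such a function in $z$, or in a fixed direction of $\YY$, are also admissible, and their symbols are obtained by differentiating.

\begin{lemma}\label{symbol-lemma}
Let $B$ be persistent, let $Q_1,\dots,Q_r$ be admissible, and let $c_1,\dots,c_r$ be smooth functions of $b$. If $\sum c_lQ_l=0$ on $B\times O$, then $\sum c_l\sigma_j(Q_l)=0$ on $B\times O$ for every $j$.
\end{lemma}

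\begin{proof}
Apply Lemma~\ref{sard-lemma}(2) to the values of $\sum c_lQ_l$ at any $D+1$ points. It shows that, at each $b\in B$, the operator $V\mapsto\partial_V\sum c_lQ_l$ has rank at most $D$. The operator $V\mapsto\sum(\partial_Vc_l)Q_l$ has rank at most $r$. So $V\mapsto\sum c_l\partial_VQ_l$ has finite rank. A pseudodifferential operator of finite rank is smoothing, so its full symbol vanishes.
\end{proof}

\begin{lemma}[Moment Lemma]\label{moment-lemma}
Let $B$ be persistent. Let $\DD$ be a linear differential operator in $z$ and in finitely many directions of $\YY$ that vanish on $\kappa^{-1}(GO)$. Assume that its coefficients are smooth functions of $b$ and that $\DD1=0$. If $\DD\partial_Vf=0$ on $B$ for every test field $V$, then
\[
\DD\sum_i\Psi(p_i)=0\quad\text{on }B\times O
\]
for every polynomial $\Psi$.
\end{lemma}

\begin{proof}
Over $O$, the boundary does not depend on the variables in which $\DD$ differentiates. So \eqref{first-moment} gives the assertion in degree $1$.

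Suppose it holds in degrees at most $k$, and let $\Psi$ be homogeneous of degree $k\ge1$. Let $V$ be tangent to $F$ and normal to $\gamma(\Gamma)$. By \eqref{principal-symbol} and Euler's identity, the part of $\sigma_1\big(\sum\Psi(p_i)\big)V$ that is even in $\xi$ equals
\[
|\xi|\sum_i\Big(d\Psi(p_i)V-k\ip V{p_i}\Psi(p_i)\Big).
\]
By Lemma~\ref{symbol-lemma}, $\DD$ annihilates this expression. It annihilates the first term by induction. Hence
\[
\DD\sum_i\ip V{p_i}\Psi(p_i)=0 .
\]
This also holds trivially when $V$ is tangent to $\gamma(\Gamma)$. The polynomials $\ip Vp\Psi(p)$ span the homogeneous polynomials of degree $k+1$.
\end{proof}

\begin{proposition}\label{key-proposition}
Let $B$ be a persistent set of degenerate critical points. After shrinking $B$, there are an open set $\omega\subset\partial M$ meeting every component, and a nowhere zero section $\zeta$ of $\ker\nabla^2_zf$, with the following property. For every $b\in B$ and every component $C$ of $\partial M$, the Jacobi field $u=(\partial_\zeta X)^\perp$ satisfies
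\[
\nabla_\eta u\perp TF_C\quad\text{on }\omega\cap C .
\]
\end{proposition}

\begin{proof}
Choose one patch in each orbit of components that meets $\kappa(\partial M)$, and let $O$ be the union of these patches. Every component of $\partial M$ contains a sheet. Shrink $B$ and the patches so that:
\begin{itemize}
\item $K(b)=\ker\nabla_z^2f$ has constant dimension on $B$;
\item for any two sheets over the same patch, $p_i=p_{i'}$ either everywhere or nowhere on the product of $B$ with that patch.
\end{itemize}
Sheets with $p_i=p_{i'}$ form a \emph{cluster}. Choose disjoint open sets $O_1,O_2\Subset O$, each consisting of one ball in every patch. Put
\[
K_r(b)=\{\zeta\in K(b):\partial_\zeta p_i=0\text{ on }O_r\text{ for all }i\},\qquad r=1,2.
\]

{\bf Step 1}: If $b\in B$ and $\zeta\in K(b)$, then the sum of $\partial_\zeta p_i$ over each cluster is zero.

Extend $\zeta$ to a section of $K$, and let $h=\zeta\cdot\nabla_zf$. Both $h$ and $\nabla_zh$ vanish on $B$. By Lemma~\ref{sard-lemma}(1), $\partial_\zeta\partial_Vf=\partial_Vh=0$ on $B$. The Moment Lemma gives
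\[
\sum_i d\Psi(p_i)\,\partial_\zeta p_i=0 .
\]
Since $d\Psi$ can be prescribed arbitrarily at the finitely many distinct values of the $p_i$, Step 1 follows.

{\bf Step 2}: If $K_1(b_0)=0$ for some $b_0\in B$, then $K_2(b)\neq0$ for all $b\in B$ near $b_0$.

Let $\omega_i$ and $\omega_{i'}$ be in the same cluster. Let $\varphi$ be a field along $\gamma_0$, tangent to $F$ and compactly supported in $O_1$. Define $Y\in\YY$ to be $(g_i^{-1})_*\varphi$ on $\omega_i$, $-(g_{i'}^{-1})_*\varphi$ on $\omega_{i'}$, and $0$ elsewhere. This displacement is not equivariant. By \eqref{first-variation},
\[
\partial_Yf=\int_{O_1}\ip{d\exp(\varphi)}{p_i-p_{i'}} ,
\]
so $\partial_Yf$ vanishes on $B$.

Suppose $\zeta\in\RR^D$ is annihilated by the $z$-differentials at $b_0$ of all the functions $\partial_{z_l}f$ and $\partial_Yf$. Then $\zeta\in K(b_0)$, and on $O_1$ the vectors $\partial_\zeta p_i$ agree within each cluster. By Step 1 they vanish, so $\zeta\in K_1(b_0)=0$. We can therefore select $D$ of these functions,
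\[
h_l=\partial_{t_l}f,\qquad l=1,\dots,D,
\]
whose $z$-gradients are independent near $b_0$. Each $t_l$ is either a coordinate direction in $z$ or one of the directions $Y$.

Now let $\zeta$ be a nonzero section of $K$ near $b_0$, and let $\mu=\nabla_z^2f(\zeta,\zeta)$. Choose smooth functions $c_l$ with $\nabla_z\mu+\sum c_l\nabla_zh_l=0$. Then $h=\mu+\sum c_lh_l$ and $\nabla_zh$ vanish on $B$ near $b_0$. By Lemma~\ref{sard-lemma}(1), so does $\partial_Vh$. The terms in which $\partial_V$ falls on $\zeta$ or on $c_l$ vanish on $B$. Therefore $\DD\partial_Vf=0$, where
\[
\DD=\sum\zeta_k\zeta_l\,\partial_{z_k}\partial_{z_l}+\sum c_l\,\partial_{t_l}.
\]

The Moment Lemma applies over $O_2$. At a given point $(b,y)$, take $\Psi(p)=\prod_a|p-a|^2$, where $a$ runs over the distinct values of the $p_i$. At each $p_i$, the gradient of $\Psi$ is zero and its Hessian is positive definite. Hence
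\[
0=\DD\sum_i\Psi(p_i)=\sum_i d^2\Psi(p_i)(\partial_\zeta p_i,\partial_\zeta p_i),
\]
so every $\partial_\zeta p_i$ vanishes on $O_2$. This proves Step 2.

After shrinking $B$, we thus have $K_r(b)\neq0$ for all $b\in B$, where $r$ is either $1$ or $2$. The space $K_r(b)$ is the kernel of the quadratic form
\[
\zeta\mapsto|\nabla_z^2f\,\zeta|^2+\sum_i\int_{O_r}|\partial_\zeta p_i|^2 ,
\]
which depends smoothly on $b$. Shrink $B$ again, take a nonzero section $\zeta$ of $K_r$, and let $\omega=\kappa^{-1}(GO_r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{riemannian-theorem}]
If the theorem fails, apply Lemma~\ref{persistent-lemma} and Proposition~\ref{key-proposition}. Since $H_C$ is trivial, $F_C=N$. So the nontrivial Jacobi field $u$ has zero Cauchy data on $\omega\cap C$. This contradicts unique continuation \cite{Ar}.
\end{proof}

\section{Boundaries in fixed subspaces}\label{fixed-section}

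We now prove Theorem~\ref{euclidean-theorem}. Suppose it fails. Passing to the orientation cover preserves degeneracy and does not affect $(*)$, so we may assume that $M$ is oriented. Let $B$, $\omega$, $\zeta$, and $u$ be as in Proposition~\ref{key-proposition}. We may assume that each $\omega\cap C$ is a single sheet, which we identify with the patch $\kappa(\omega\cap C)$.

The coordinates of $X$ are harmonic on $M$. If $\ip Xv\equiv0$ for a constant vector $v$, then $\ip uv$ is also harmonic, and hence zero. Thus
\begin{equation}\label{span}
u\text{ takes values in the linear span of }X(M).
\end{equation}
In particular, $X(M)$ does not lie in an $m$-dimensional subspace.

\subsection*{Dimensions $m\ge3$}
Fix a component $C$, write $F=F_C$, and write $\omega$ for $\omega\cap C$. Decompose
\[
\eta=p+\rho,\qquad p\in F,\quad\rho\in F^\perp .
\]
We know that $\partial_\zeta p=0$. We will show that $\partial_\zeta\rho$ comes from a rotation.

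If $p$ vanished on all of $B\times\omega$, then Lemma~\ref{symbol-lemma} and \eqref{principal-symbol} would give $|\xi|V=0$ for every $V\in F$ normal to the boundary. That is impossible, since $\dim F\ge m$. So, after shrinking $B$ and $\omega$, there is a unit field $\nu\in F$, normal to the boundary and depending only on $\gamma$, such that
\[
c=\ip\nu p\neq0 .
\]

Let $\Aa$ be the algebra of smooth functions $Q(b,y)$ such that $\partial_\zeta Q=0$ on $B\times\omega$. We allow them to depend on $\xi\neq0$. This algebra is closed under smooth operations and $y$-differentiation. It contains the components of $\gamma$, $\nu$, and $p$, and hence $|\rho|^2=1-|p|^2$. By Lemma~\ref{symbol-lemma}:
\begin{equation}\label{closure}
\begin{gathered}
\text{if $Q\in\Aa$ is admissible, then every term of}\\
\text{the full symbol of $\psi\mapsto\partial_{\psi\nu}Q$ belongs to $\Aa$.}
\end{gathered}
\end{equation}

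Let $\VV_l$ be the $\Aa$-module generated by the constant vectors of $F$ and by the $\partial^\alpha\rho$ with $|\alpha|\le l$. Differentiation maps $\VV_l$ into $\VV_{l+1}$, and $\ip{\VV_0}{\VV_1}\subset\Aa$. Let $h$ be the metric of the boundary, let $\hat\xi=\xi^\sharp/|\xi|$, and put
\[
\Theta_{jk}=\ip{\partial_j\rho}{\partial_k\rho},\qquad
\Pi^{jk}=\frac{\partial^2|\xi|}{\partial\xi_j\partial\xi_k}=\frac{h^{jk}-\hat\xi^j\hat\xi^k}{|\xi|}.
\]

\begin{lemma}\label{subprincipal-lemma}
The term of degree $-1$ in the symbol of $\psi\mapsto\partial_{\psi\nu}\eta$ satisfies
\begin{equation}\label{sigma}
\sigma_{-1}\equiv\frac c2\,\Pi^{jk}\partial_j\partial_k\rho
+\Pi^{jk}\Theta_{jk}\Big(\frac c2\,\eta+\frac14\,\nu^\perp\Big)\pmod{\VV_1},
\end{equation}
where $\nu^\perp=\nu-c\eta$.
\end{lemma}

\begin{proof}
The last two terms of \eqref{eta-dot} are differential operators, so only $\Lambda(\psi\nu^\perp)$ contributes. Write the metric of $M$ near the boundary as $dr^2+h(r)$, where $r$ is the distance to the boundary, and let primes denote $r$-derivatives. Trivialize the normal bundle by parallel transport in $r$. The Jacobi operator is
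\[
\partial_r^2+\tfrac12(\tr h')\,\partial_r-\Box+S .
\]
Here $\Box\ge0$ is the connection Laplacian of the level sets of $r$, and $Sv=\sum\ip{A(e,e')}{v}A(e,e')$, summed over an orthonormal frame of $M$.

Modulo smoothing operators, the Dirichlet-to-Neumann operators of the level sets satisfy the Riccati equation \cite{LU,Ce}
\[
\Lambda^2=\Box+\Lambda'+\tfrac12(\tr h')\Lambda-S .
\]
Write $\Lambda=\Box^{1/2}+R$. The terms of degree $1$ show that $R$ has the scalar principal symbol
\[
R_0=\tfrac14\big(\tr h'-h'(\hat\xi,\hat\xi)\big).
\]
The terms of degree $0$ give $2|\xi|R_{-1}=R_0'-S+\cdots$. The omitted terms involve only $h$, $h'$, their $y$-derivatives, and the connection form with its first derivatives.

At a given boundary point, choose the frame so that the connection form vanishes and its first derivatives are given by the normal curvature $R^\perp$. Composing $\Lambda$ with multiplication by $\nu^\perp$ then gives
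\begin{equation}\label{raw}
\sigma_{-1}=-\tfrac12\Pi^{jk}\nabla^\perp_j\nabla^\perp_k\nu^\perp+\tfrac18\Pi^{jk}h''_{jk}\,\nu^\perp+\cdots .
\end{equation}
The omitted terms are combinations of $\nu^\perp$, $\nabla_j^\perp\nu^\perp$, $S\nu^\perp$, and $R^\perp\nu^\perp$. Their coefficients are functions of $\xi$, $h$, $h'$, and the $y$-derivatives of $h$ and $h'$.

These coefficients lie in $\Aa$, since $h'_{jk}=2\ip p{\partial_j\partial_k\gamma}$. The vectors $\partial_j\gamma$ and $\eta$ lie in $\VV_0$, so $v^\perp\equiv v\pmod{\VV_0}$ for all $v\in\VV_1$. Consequently
\[
A(\partial_j,\partial_k)\in\VV_0,\qquad
A(\eta,\eta)=-h^{jk}A(\partial_j,\partial_k)\in\VV_0,\qquad
A(\partial_j,\eta)\in\VV_1 .
\]
By the Ricci equation, $R^\perp\nu^\perp$, like $S\nu^\perp$, is a combination of terms $\ip{A}{\nu^\perp}A$. So both lie in $\VV_1$. Also $\nabla_j^\perp\nu^\perp\equiv-c\,\partial_j\rho\pmod{\VV_0}$. Thus all the omitted terms in \eqref{raw} lie in $\VV_1$.

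Finally, $\ip{\partial_j\partial_k\rho}{\rho}\equiv-\Theta_{jk}\pmod{\Aa}$, so
\[
\nabla_j^\perp\nabla_k^\perp\nu^\perp\equiv-c\,(\partial_j\partial_k\rho)^\perp\equiv-c\,(\partial_j\partial_k\rho+\Theta_{jk}\eta)\pmod{\VV_1}.
\]
At the boundary, $X'=-\eta$ and $X''=A(\eta,\eta)$, so
\[
h''_{jk}=2\ip{\partial_j\eta}{\partial_k\eta}-2\ip{A(\eta,\eta)}{\partial_j\partial_k\gamma}\equiv2\Theta_{jk}\pmod{\Aa}.
\]
Substituting into \eqref{raw} gives \eqref{sigma}.
\end{proof}

\begin{lemma}\label{gram-lemma}
If $m\ge3$, then $\ip{\partial^\alpha\rho}{\partial^\beta\rho}\in\Aa$ for all multi-indices $\alpha$ and $\beta$.
\end{lemma}

\begin{proof}
We use induction on $|\alpha|+|\beta|$; the case $0$ is known. By the inductive hypothesis and the product rule,
\[
\ip{\partial^\alpha\rho}{\partial^\beta\rho}\equiv(-1)^{|\alpha|}\ip\rho{\partial^{\alpha+\beta}\rho}\pmod{\Aa}.
\]
If $|\alpha|+|\beta|$ is odd, exchanging $\alpha$ and $\beta$ finishes the step. So suppose $|\alpha|+|\beta|=2l$. It suffices to show that, at each point of $B\times\omega$, the homogeneous polynomial
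\[
q(e)=\partial_\zeta\ip\rho{\partial_e^{2l}\rho},\qquad e\in\RR^{m-1},
\]
is zero. We claim that
\begin{equation}\label{harmonic}
\Pi^{jk}(\xi)\,\frac{\partial^2q}{\partial e^j\partial e^k}(e)=0\quad\text{whenever }\xi(e)=0 .
\end{equation}

Suppose $l=1$. Applying \eqref{closure} to $p$ gives $\ip\nu{\sigma_{-1}}\in\Aa$. By \eqref{sigma},
\[
\ip\nu{\sigma_{-1}}\equiv\Big(\frac{c^2}2+\frac{1-c^2}4\Big)\Pi^{jk}\Theta_{jk}\pmod{\Aa}.
\]
The factor in parentheses is positive. So $\Pi^{jk}\partial_\zeta\Theta_{jk}=0$, which gives \eqref{harmonic}.

Suppose $l\ge2$. Now $\Theta_{jk}\in\Aa$, so $\sigma_{-1}\equiv\frac c2\Pi^{jk}\partial_j\partial_k\rho\pmod{\VV_1}$. Apply \eqref{closure} to $|\partial_e^{l-1}\rho|^2$. Composing an operator with $\partial_e$ applies $\partial_e+\mathrm i\xi(e)$ to its symbol. Hence, when $\xi(e)=0$, the term of degree $-1$ is
\[
2\ip{\partial_e^{l-1}\rho}{\partial_e^{l-1}\sigma_{-1}}\equiv
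c\,\Pi^{jk}\ip{\partial_e^{l-1}\rho}{\partial_j\partial_k\partial_e^{l-1}\rho}\pmod{\Aa}.
\]
Here we used that $\ip{\partial_e^{l-1}\rho}{\VV_l}\subset\Aa$, by induction. Since $c\neq0$, this gives \eqref{harmonic}.

Equation \eqref{harmonic} says that the restriction of $q$ to each hyperplane through the origin is harmonic. If $m=3$, the hyperplanes are lines, so $q=0$. If $m>3$, the even function $q$ has mean zero on every equator of the unit sphere. Then $q=0$ by Funk's theorem \cite[Chapter III]{Hel}.
\end{proof}

\begin{lemma}\label{rotation-lemma}
If $m\ge3$, then for each $b\in B$ there is a skew-symmetric matrix $T$ such that $u=(TX)^\perp$.
\end{lemma}

\begin{proof}
Fix $b$, and put $\dot\rho=\partial_\zeta\rho=\nabla_\eta u$. By Lemma~\ref{gram-lemma},
\begin{equation}\label{skew}
\ip{\partial^\alpha\dot\rho}{\partial^\beta\rho}+\ip{\partial^\alpha\rho}{\partial^\beta\dot\rho}=0
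\end{equation}
for all $\alpha$ and $\beta$. Work near a point of $\omega$ where the span $E$ of all the $\partial^\alpha\rho$ has maximal dimension. There $E$ has a frame $\{\partial^{\alpha_l}\rho\}$ whose derivatives stay in $E$, so $E$ is independent of $y$.

The components of $X$ orthogonal to $F\oplus E$ have zero Cauchy data, and therefore vanish. By \eqref{span}, $\dot\rho\in E$. Define $T(y):E\to E$ by $T\partial^{\alpha_l}\rho=\partial^{\alpha_l}\dot\rho$. By \eqref{skew}, $T$ is skew-symmetric and $T\partial^\alpha\rho=\partial^\alpha\dot\rho$ for every $\alpha$. Differentiating this identity shows that $T$ is constant.

Extend $T$ by zero on $E^\perp$. On the open piece of the boundary under consideration, $TX=0$, and the Jacobi field $(TX)^\perp$ has conormal derivative $(T\rho)^\perp=\dot\rho$. By unique continuation, it equals $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{euclidean-theorem} for $m\ge3$]
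With $T$ as in Lemma~\ref{rotation-lemma}, the field $TX$ is tangent to $M$ along all of $\partial M$. It does not vanish identically on $\partial M$, since it is harmonic and $u\neq0$.

Consider the kernel of the quadratic form $T\mapsto\int_{\partial M}|(TX)^\perp|^2$. After shrinking $B$, there are a section $T(b)$ of this kernel and a sheet, in some component $C'$, on which $Z=T(b)X$ is nowhere zero for all $b\in B$. Apply Lemma~\ref{symbol-lemma} to the identity $Z^\perp=0$ on that sheet. With $T$ frozen, the variation of $Z^\perp$ is $(TV)^\perp-(\nabla_Z\dot X)^\perp$. Its principal symbol must vanish, so
\[
\big(\ip Z\eta|\xi|+\mathrm i\ip Z{\xi^\sharp}\big)V^\perp=0
\]
for all $\xi$ and all $V\in F_{C'}$.

Since $Z$ is nonzero and tangent to $M$, it follows that $F_{C'}$ is contained in the tangent plane. Since $\dim F_{C'}\ge m$, it is the tangent plane. The components of $X$ orthogonal to $F_{C'}$ then have zero Cauchy data. So $X(M)$ lies in an $m$-dimensional subspace, contrary to \eqref{span}.
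\end{proof}

\subsection*{Dimension $m=2$}
Here $\Pi=0$, and Lemma~\ref{subprincipal-lemma} gives no information. We use the complex structure of $M$ instead.

Let $P_C$ be the projection onto $F_C$, and let $\tau$ be the unit tangent of the boundary. The map $P_CX$ immerses the closed curve $C$, so
\begin{equation}\label{not-line}
P_CX(M)\text{ is not contained in a line.}
\end{equation}
In a conformal coordinate $w$, the function $\Phi_C=P_CX_w$ is holomorphic. It is nonzero on $C$, and it is nonzero on a dense open subset of $\partial M$.

\begin{lemma}\label{rank-lemma}
After shrinking $B$, the following holds for all $b\in B$. If $F_C$ and $F_{C'}$ are not orthogonal, then $P_C\tau\wedge P_C\eta\neq0$ somewhere on $\omega\cap C'$.
\end{lemma}

\begin{proof}
The condition is open, and there are finitely many pairs. So it suffices to show that $P\tau\wedge P\eta$, with $P=P_C$, cannot vanish on all of $B\times(\omega\cap C')$. Suppose it does. For $V\in F_{C'}$ normal to the boundary, Lemma~\ref{symbol-lemma} and \eqref{principal-symbol} give
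\[
\mathrm i\xi\,PV\wedge P\eta+|\xi|\,P\tau\wedge PV=0 .
\]
This holds for both signs of $\xi$, so both terms vanish.

Wherever $\Phi_C\ne0$, the vectors $P\tau$ and $P\eta$ span a line, and that line contains $PF_{C'}$. Since $PF_{C'}\neq0$, the line is $PF_{C'}$. The components of $PX$ orthogonal to this fixed line thus have zero Cauchy data. That contradicts \eqref{not-line}.
\end{proof}

Fix $b\in B$, and extend the inner product complex bilinearly. Call a local complex vector field $\chi\,\partial_w$ a \emph{gauge} if
\[
U=u+2\re(\chi X_w)
\]
satisfies $\ip{U_w}{X_w}=0$. Since $u$ is normal, this is the equation
\begin{equation}\label{gauge}
\ip{X_w}{X_{\bar w}}\,\overline{\chi_{\bar w}}=\ip u{X_{ww}} .
\end{equation}
Gauges exist locally, up to the boundary, and any two differ by a holomorphic vector field. For a gauge, $X+\epsilon U$ is conformal and minimal to first order in $\epsilon$. Hence $U$ is harmonic.

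\begin{lemma}\label{gauge-lemma}
For each $C$, there is a gauge $\chi_C$, defined on all of $\{\Phi_C\neq0\}$, such that
\begin{equation}\label{trivial}
P_Cu+2\re(\chi_C\Phi_C)=0 .
\end{equation}
It vanishes on $\omega\cap C$.
\end{lemma}

\begin{proof}
Drop the subscript from $P_C$ and $\Phi_C$. Near a point of $\omega\cap C$, take $w$ to be real on the boundary, and take any gauge $\chi$. Write $PU=2\re W$ with $W$ holomorphic.

Along the boundary arc, $u$ and $\nabla(Pu)$ vanish, and $\chi_{\bar w}=0$ by \eqref{gauge}. So along the arc, $W$ and $\chi\Phi$ have the same real part and the same tangential derivative. After adding an imaginary constant to $W$, they are equal there. Thus $W\wedge\Phi=0$ on the arc, and hence near it. Write $W=\chi'\Phi$ with $\chi'$ holomorphic. Then $\chi-\chi'$ is a gauge that satisfies \eqref{trivial} and vanishes on the arc.

The existence of a holomorphic $W$ with $PU=2\re W$ and $W\wedge\Phi=0$ does not depend on the gauge. It therefore propagates along every path, by analytic continuation. So solutions of \eqref{trivial} exist locally throughout $\{\Phi\ne0\}$.

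These local solutions are unique, and so fit together. Indeed, two different ones would differ by a holomorphic $\chi''\not\equiv0$ with $\re(\chi''\Phi)=0$. Then $\chi''\Phi$ would be an imaginary constant vector, contradicting \eqref{not-line}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{euclidean-theorem} for $m=2$]
Suppose $\chi_C\neq\chi_{C'}$. Their difference is holomorphic, and $\chi_{C'}=0$ on $\omega\cap C'$. So $\chi_C\ne0$ on a dense subset of that arc. Since $u=0$ there, \eqref{trivial} shows that $P_C$ annihilates a nonzero tangent vector at each such point. By Lemma~\ref{rank-lemma}, $F_C\perp F_{C'}$.

Group the components of $\partial M$ into families according to the value of $\chi_C$. Call the distinct values $\chi_1,\dots,\chi_J$. Let $E_j$ be the span of the $F_C$ in the $j$th family, let $P_j$ be the projection onto $E_j$, and let $\Phi_j=P_jX_w$. The $E_j$ are mutually orthogonal. Since $(*)$ does not hold, $J\le2$. By the maximum principle and \eqref{span}, both $X$ and $u$ take values in $\bigoplus E_j$. By \eqref{trivial},
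\begin{equation}\label{families}
P_ju+2\re(\chi_j\Phi_j)=0 .
\end{equation}

If $J=1$, this says that the normal field $u$ is tangent. So $u=0$, a contradiction.

If $J=2$, put $\chi=\chi_1-\chi_2$ and $q=\ip{\Phi_2}{\Phi_2}=-\ip{\Phi_1}{\Phi_1}$. In the gauge $\chi_1$, equation \eqref{families} gives $U=2\re(\chi\Phi_2)$. Hence
\[
0=\ip{U_w}{X_w}=\chi_wq+\tfrac12\chi q_w .
\]
It follows that the function $\chi^2q$, which does not depend on the coordinate, is constant on $M$.

Evaluate it at a generic point of an arc of $\omega$ in the first family, with $w$ real on the boundary. There $P_2X=0$ along the arc, so $\Phi_2$ is purely imaginary and $q<0$. Also $\chi=-\chi_2$ is nonzero, and it is real by \eqref{families}. So the constant is negative. On an arc in the second family, the same reasoning shows that $\Phi_1$ is purely imaginary, $q>0$, and $\chi$ is real and nonzero. So the constant is positive. This contradiction completes the proof.
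\end{proof}

\section{A counterexample}\label{example-section}

Section~\ref{fixed-section} used the Euclidean structure to rule out rotations about a fixed set. In other manifolds, such rotations can produce Jacobi fields that no invariant perturbation of the boundary removes.

\begin{theorem}
For each $m\ge2$, there are an $(m+2)$-dimensional Riemannian manifold $N$, a group $G$ of isometries of order two, and a nonempty open set of $G$-invariant boundaries, each of which bounds a degenerate, embedded, $m$-dimensional minimal submanifold.
\end{theorem}

\begin{proof}
Let $(\Sigma,g)$ be a closed, connected $(m-1)$-manifold. Give $Z=\Sigma\times\RR$ the metric $\cosh^2(t)\,g+dt^2$. Then $\Sigma_0=\Sigma\times\{0\}$ is totally geodesic and strictly stable.

Let $N=Z\times S^2$, and let $G$ be generated by the half-turn of $S^2$ about the axis through its poles. Let $\Gamma_0$ be the product of $\Sigma_0$ with the two poles. The group fixes $\Gamma_0$ pointwise, so every nearby invariant boundary lies in $Z\times\{\text{poles}\}$.

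Let $S^1$ be a great circle through the poles. The product $M_0$ of $\Sigma_0$ with a meridian in $S^1$ is strictly stable in the totally geodesic submanifold $Z\times S^1$. By the implicit function theorem, every invariant boundary near $\Gamma_0$ bounds an embedded minimal submanifold $M\subset Z\times S^1$ near $M_0$. The Killing field of rotation about the polar axis is normal to $M$. It vanishes on $\partial M$ but not in the interior, so $M$ is degenerate.
\end{proof}

\section{An open problem}

The only case of White's conjecture in $\RR^n$ that we have not proved is $(*)$. The two-dimensional argument still applies up to \eqref{families}, but now with $J\ge3$. It produces holomorphic vector fields $\chi_j-\chi_1$, possibly with poles at branch points of the projections $P_jX$, such that
\[
\sum_j\Big(2(\chi_j-\chi_1)_w\,q_j+(\chi_j-\chi_1)(q_j)_w\Big)=0,\qquad q_j=\ip{\Phi_j}{\Phi_j}.
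\]
For $J=2$, a sign argument excluded such fields. For $J\ge3$, we expect that they do not exist when the boundary is generic. Proving this seems to require knowing which branch points of the projections survive invariant perturbations.

\end{document}
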